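\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\und}{\underline}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\im}{\mathrm{i}}

\begin{document}
\title{Bounded fermionic chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bohnenblust--Hille problem for homogeneous polynomials in CAR generators.
From degree $3$ on there is no dimension free inequality for the coefficients, even if the orthonormal basis may be chosen freely.
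In every even degree the operator norm controls instead the flattenings of the coefficient tensor along odd cuts.
In particular, a bounded polynomial of even degree is close to a sum of boundedly many products of two odd polynomials.
As an application we determine the order of the ground state energy of the Klebanov--Tarnopolsky tensor model.
\end{abstract}

\maketitle

\section{Introduction}

A bounded polynomial of low degree cannot have widely spread coefficients.
This is the content of the inequality of Bohnenblust and Hille (\cite{BH}).
On the Boolean cube it bounds the $\ell_{2d/(d+1)}$ norm of the coefficients of a polynomial of degree $d$
by its supremum, with a constant independent of the number of variables (see \cite{DMP}).
Consequently such a polynomial is close in $L_2$ to a sum of boundedly many monomials,
a fact used by Eskenazis/Ivanisvili (\cite{EI}) to learn it from few samples.
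Huang/Chen/Preskill (\cite{HCP}) and Volberg/Zhang (\cite{VZ}) extended the inequality to tensor products of Pauli matrices.
Here we ask for its counterpart for fermions, that is, for polynomials
$$W(a)=\sum_{i_1,\dots,i_d} a_{i_1\cdots i_d}\,\gamma_{i_1}\cdots\gamma_{i_d}$$
with antisymmetric coefficients in anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_n$.

The CAR relations are invariant under rotations of $\Real^n$.
Thus the best one could hope for is an inequality in a basis adapted to the polynomial.
In degree $2$ the normal form of an antisymmetric matrix provides such a basis. In higher degree there is none.

\begin{thm}\label{thm-no}
Let $d\geq 3$, $0<r<2$ and $L>0$. There is a homogeneous polynomial $A$ of degree $d$ with $\norm{A}=1$
whose coefficients have $\ell_r$ norm at least $L$ with respect to every orthonormal basis of $\Real^n$.
\end{thm}

The counterexamples are products of polynomials of odd degree. We will show that in even degree this is the only obstruction.
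For $I\subseteq\{1,\dots,d\}$ let $a^I$ be the tensor $a$ regarded as a matrix,
with the indices in $I$ labelling the rows and the other indices labelling the columns. Put
$$\norm{a}_{\J}=\max_{\abs{I}\ \mathrm{odd}}\norm{a^I}_{S_\infty},\qquad
\norm{a}_{\K}=\inf\Big\{\sum_{\abs{I}\ \mathrm{odd}}\norm{(a_I)^I}_{S_1} : a=\sum_{\abs{I}\ \mathrm{odd}} a_I\Big\}.$$
Maxima and decompositions over flattenings are familiar from the Khintchine inequalities of Haagerup/Pisier (\cite{HP})
and Junge/Lee (\cite{JL}), where the flattenings also involve operator coefficients.
The CAR estimates in \cite{JL} are for $p<\infty$, with constants depending on $p$.
Our coefficients are scalar and our constants do not depend on $p$.

\begin{thm}\label{thm-J}
Let $d$ be even, $2\leq p\leq\infty$, and let $a$ be antisymmetric. Then
$$\norm{W(a)}_2^2\ \lesssim_d\ \max\big(1,\sqrt{n/p}\,\big)\,\norm{W(a)}_p\,\norm{a}_{\J}.$$
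\end{thm}

For $p=\infty$ this says that a bounded polynomial of non-negligible $L_2$ norm correlates with a product of two odd polynomials.
The next theorem gives the full approximation. We write $B\wedge C$ for the top degree part of the product $BC$.

\begin{thm}\label{thm-K}
Let $d$ be even, let $a$ be antisymmetric and $A=W(a)$.
\begin{enumerate}
\item[i)] For every $R\geq 2$ we can write $a=b+c$ with
$$\norm{b}_{\K}+R\norm{c}_2\ \lesssim_d\ (\log R)^{d/2}\norm{A}.$$
Moreover, $\norm{a}_{\K}\lesssim_d(\log n)^{d/2}\norm{A}$ for $n\geq 2$.
\item[ii)] For every $m\geq 2$ there are homogeneous polynomials $B_l$, $C_l$ of odd degrees with $\deg B_l+\deg C_l=d$ such that
$$\Big\Vert A-\sum_{l=1}^m B_l\wedge C_l\Big\Vert_2\ \lesssim_d\ \frac{(\log m)^{d/2}}{\sqrt m}\,\norm{A}.$$
\end{enumerate}
\end{thm}

Thus sparsity of the coefficients is replaced by small partition rank, in the sense of Naslund (\cite{Na}), with only odd cuts allowed.
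No odd cut can be omitted, and nothing similar holds in odd degree; see section \ref{sec-ex}.
Two things are not proved here. We do not know whether the logarithms can be removed,
and we do not obtain a two-sided formula for $\norm{A}$. Indeed, $\norm{a}_{\K}$ can be much smaller than $\norm{A}$.

The closest earlier results are lower bounds for random Hamiltonians.
Hastings/O'Donnell (\cite{HO}) proved that $\norm{A}\gtrsim\sqrt n\norm{A}_2$ with high probability
when $d=4$ and the coefficients are independent gaussians.
Herasymenko/Stroeks/Helsen/Terhal (\cite{HSHT}) extended this to higher even degree.
We use the trial states introduced in \cite{HO}.
In those papers a double commutator is estimated in operator norm with the help of the randomness.
We express the energy of the trial states as a trace instead.
Then $L_2$ estimates suffice, for commutators of every order and for arbitrary coefficients.
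This makes deterministic Hamiltonians accessible, such as the tensor model of Klebanov/Tarnopolsky (\cite{KT}),
$$H_N=T_N-\tau(T_N),\qquad T_N=\sum_{u,v,w,u',v',w'=1}^N\gamma_{uvw}\,\gamma_{uv'w'}\,\gamma_{u'vw'}\,\gamma_{u'v'w}.$$
Klebanov/Milekhin/Popov/Tarnopolsky (\cite{KMPT}) proved that $\norm{H_N}\lesssim N^{9/2}$,
which is the order expected from the large $N$ analysis. We supply the matching bound.

\begin{thm}\label{thm-KT}
There is $c>0$ such that for all $N\geq 2$ the smallest eigenvalue of $H_N$ is at most $-cN^{9/2}$.
\end{thm}

Section \ref{sec-prelim} fixes the notation.
In section \ref{sec-even} we prove an interpolation inequality for decoupled polynomials and deduce Theorems \ref{thm-J} and \ref{thm-K}.
Section \ref{sec-ex} contains the counterexamples and the applications.
All algebras are finite dimensional, and only H\"older's inequality and duality are needed from noncommutative $L_p$ theory.

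\section{Preliminaries and Notations}\label{sec-prelim}

\subsection{Clifford algebras and Wick products}
Let $\Gamma_n$ be the universal $C^*$-algebra generated by self-adjoint elements $\gamma_1,\dots,\gamma_n$ with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. The ordered monomials $\gamma_S$, $S\subseteq\{1,\dots,n\}$, form a basis.
The trace $\tau$ is given by $\tau(1)=1$ and $\tau(\gamma_S)=0$ for $S\neq\emptyset$, and the monomials are orthonormal in $L_2(\tau)$.
An element is \emph{even} or \emph{odd} if it is a combination of monomials of even or odd length, respectively.
For $h\in\Real^n$ put $\gamma(h)=\sum_i h_i\gamma_i$.
An isometry $V:\Real^n\to\Real^{n'}$ induces a trace preserving embedding $\gamma(h)\mapsto\gamma(Vh)$, which is isometric on every $L_p$.

Let $\T_d=(\mathbb C^n)^{\otimes d}$. For $a\in\T_d$ the \emph{Wick product} is
$$W(a)=\sum_{\und i\ \mathrm{without\ repetition}}a_{\und i}\,\gamma_{i_1}\cdots\gamma_{i_d}.$$
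If $\Alt$ is the orthogonal projection onto the antisymmetric tensors, then
\begin{equation}\label{eq-W}
W(a)=W(\Alt a),\qquad \norm{W(a)}_2^2=d!\,\norm{\Alt a}_2^2,\qquad W(b)\wedge W(c)=W(b\otimes c).
\end{equation}

\subsection{Flattenings}
The norms $\norm{\cdot}_{\J}$ and $\norm{\cdot}_{\K}$ are defined on all of $\T_d$.
They are dual to each other under $\langle a,x\rangle=\sum_{\und i}a_{\und i}x_{\und i}$.
Complex conjugation and permutations of the tensor factors preserve $\norm{\cdot}_{\J}$.
Hence taking real parts, imaginary parts or $\Alt$ does not increase it.
Since $x^{\{1\}}$ has rank at most $n$, we have
\begin{equation}\label{eq-rank}
\norm{x}_2\leq\sqrt n\,\norm{x}_{\J}.
\end{equation}

\subsection{Kolmogorov's inequality}
Let $k\geq 2$, and let $g$ be a smooth function on $\Real$ such that $g$ and $g^{(k)}$ are bounded. Then
\begin{equation}\label{eq-Kol}
\abs{g'(0)}\leq\frac{\pi}{2}\,\norm{g}_\infty^{1-1/k}\,\big\Vert g^{(k)}\big\Vert_\infty^{1/k}.
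\end{equation}
For real $g$ this is Kolmogorov's theorem (\cite{Ko}).
The best constant is $K_{k-1}/K_k^{1-1/k}$, where the Favard constants $K_j$ lie in $[1,\pi/2]$.
For complex $g$ we apply the real case to $\operatorname{Re}(e^{\im\theta}g)$ with a suitable $\theta$.

\subsection{Notations}
We write $\und i=(i_1,\dots,i_d)$, and $\norm{\cdot}=\norm{\cdot}_\infty$ is the operator norm.
The symbols $\lesssim_d$ and $\sim_d$ hide constants that depend on $d$ alone. For $2\leq p\leq\infty$ we set
$$\kappa_p=\max\big(1,\sqrt{n/p}\,\big).$$
We denote the generators of $\Gamma_{n(d+1)}$ by $\gamma^j_i$, where $0\leq j\leq d$ and $1\leq i\leq n$.
Let $\C$ be the subalgebra generated by those with $j\geq 1$.
For $a\in\T_d$ the \emph{decoupled polynomial} is
$$\widetilde W(a)=\sum_{\und i}a_{\und i}\,\gamma^1_{i_1}\gamma^2_{i_2}\cdots\gamma^d_{i_d}\in\C .$$
Note that $\norm{a}_2=\Vert\widetilde W(a)\Vert_2\leq\Vert\widetilde W(a)\Vert$.

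\section{The case of even degree}\label{sec-even}

Throughout this section $d$ is even.

\subsection{Decoupled polynomials}
Both positive results come from the following inequality, in which $k$ is a free parameter.

\begin{thm}\label{thm-main}
Let $a,x\in\T_d$, $2\leq p\leq\infty$, and let $k\geq 2$ be an integer. Then
$$\abs{\langle a,x\rangle}\leq 2^{d+1}k^{d/2}
\Big(e\kappa_p\,\Vert\widetilde W(a)\Vert_p\,\norm{x}_{\J}\Big)^{1-1/k}\Big(\norm{a}_2\norm{x}_2\Big)^{1/k}.$$
\end{thm}

\begin{proof}
By splitting $x$ into its real and imaginary parts, it is enough to treat real $x$ and obtain the constant $2^d$ in place of $2^{d+1}$. Put
$$A_i=\sum_{i_2,\dots,i_d}a_{i\,i_2\cdots i_d}\,\gamma^2_{i_2}\cdots\gamma^d_{i_d}\qquad(1\leq i\leq n).$$
These are odd elements of $\C$, and $\sum_i\norm{A_i}_2^2=\norm{a}_2^2$.

\smallskip
\emph{Step 1: a Riesz product.}
Let $\sigma_1,\dots,\sigma_n\in\C$ be odd, pairwise anticommuting, self-adjoint unitaries. We claim that
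\begin{equation}\label{eq-test}
\Big\vert\sum_i\tau(\sigma_iA_i)\Big\vert\leq e\kappa_p\,\Vert\widetilde W(a)\Vert_p.
\end{equation}
The element $A'=\sum_i\gamma^0_iA_i$ is the image of $\widetilde W(a)$ under the automorphism exchanging $\gamma_i^0$ and $\gamma_i^1$ for all $i$.
So it has the same $L_p$ norm. Each $\gamma^0_i$ anticommutes with all odd elements of $\C$.
Therefore the elements $\im\gamma_i^0\sigma_i$ are commuting self-adjoint unitaries.
With $\lambda=1/\kappa_p\leq 1$ define
$$\rho=\prod_{i=1}^n\big(1+\im\lambda\gamma^0_i\sigma_i\big)\geq 0.$$
We have $\tau(\gamma^0_Sy)=0$ whenever $S\neq\emptyset$ and $y\in\C$. Expanding the product, we get
$\tau(\rho)=1$, $\tau(\rho^2)=(1+\lambda^2)^n$ and
$$\tau(\rho A')=\im\lambda\sum_i\tau(\gamma^0_i\sigma_i\gamma^0_iA_i)=-\im\lambda\sum_i\tau(\sigma_iA_i).$$
If $p'$ is the conjugate exponent of $p$, then
$$\norm{\rho}_{p'}\leq\norm{\rho}_1^{1-2/p}\norm{\rho}_2^{2/p}=(1+\lambda^2)^{n/p}\leq e .$$
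Now \eqref{eq-test} follows from H\"older's inequality.

\smallskip
\emph{Step 2: the commutator.}
Let $Z=\widetilde W(x)$ and $\delta(\xi)=Z\xi-\xi Z$.
Let $\F_m\subseteq L_2(\C)$ be the span of the monomials that contain, for each $j$, at most $m$ of the generators $\gamma^j_1,\dots,\gamma^j_n$.
Clearly $\delta(\F_m)\subseteq\F_{m+1}$. We claim that
\begin{equation}\label{eq-delta}
\norm{\delta(\xi)}_2\leq 2^d(m+1)^{d/2}\norm{x}_{\J}\norm{\xi}_2\qquad(\xi\in\F_m).
\end{equation}
For a monomial $\xi$ let $c^j_i\xi=\gamma^j_i\xi$ if $\gamma^j_i$ occurs in $\xi$, and $c^j_i\xi=0$ otherwise.
Left multiplication by $\gamma^j_i$ on $L_2(\C)$ equals $c^j_i+c^{j*}_i$.
The operators $c$ and $c^*$ belonging to different generators anticommute.
Moreover, $N_j=\sum_ic^{j*}_ic^j_i$ counts the generators with upper index $j$ in a monomial.

Let $\xi$ be a monomial, and let $I$ be the set of those $j$ for which $\gamma^j_{i_j}$ occurs in $\xi$. Since $d$ is even,
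$$\gamma^1_{i_1}\cdots\gamma^d_{i_d}\,\xi=(-1)^{\abs I}\,\xi\,\gamma^1_{i_1}\cdots\gamma^d_{i_d}.$$
So the commutator is twice the left product when $\abs I$ is odd, and zero when $\abs I$ is even.
In the expansion of $\prod_j(c^j_{i_j}+c^{j*}_{i_j})\xi$, the only nonzero term is the one with annihilation operators exactly at the places in $I$.
Writing $c_{\und i,I}=\prod_{j\in I}c^j_{i_j}$, we conclude that
$$\delta=2\sum_{\abs I\ \mathrm{odd}}\pm D_I,\qquad D_I=\sum_{\und i}x_{\und i}\,c_{\und i,I^c}^*\,c_{\und i,I},$$
with signs depending only on $I$. The operator $c_{\und i,I}$ depends only on $(i_j)_{j\in I}$, and
$$\sum_{(i_j)_{j\in I}}c_{\und i,I}^*c_{\und i,I}=\prod_{j\in I}N_j.$$
Hence, for $\xi\in\F_m$ and $\eta\in\F_{m+1}$,
\begin{align*}
\abs{\langle\eta,D_I\xi\rangle}
&=\Big\vert\sum_{\und i}x_{\und i}\,\langle c_{\und i,I^c}\eta,\,c_{\und i,I}\xi\rangle\Big\vert\\
&\leq\norm{x^I}_{S_\infty}\Big\langle\eta,\prod_{j\notin I}N_j\,\eta\Big\rangle^{1/2}\Big\langle\xi,\prod_{j\in I}N_j\,\xi\Big\rangle^{1/2}\\
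&\leq(m+1)^{d/2}\norm{x}_{\J}\norm{\eta}_2\norm{\xi}_2 .
\end{align*}
There are $2^{d-1}$ sets $I$ of odd size, and \eqref{eq-delta} follows.

\smallskip
\emph{Step 3: the first derivative of a bounded function.}
Since $x$ is real, $Z^*=\pm Z$. Choose $\omega\in\{1,\im\}$ such that $\omega Z$ is skew-adjoint.
Then $u_t=e^{t\omega Z}$ is an even unitary in $\C$ for every $t\in\Real$. Define
$$g(t)=\sum_i\tau\big(u_t\gamma^1_iu_t^*A_i\big).$$
Step 1 applies to $\sigma_i=u_t\gamma^1_iu_t^*$ and gives $\norm{g}_\infty\leq e\kappa_p\Vert\widetilde W(a)\Vert_p$. Next,
$$g^{(k)}(t)=\omega^k\sum_i\tau\big(u_t\,\delta^k(\gamma^1_i)\,u_t^*A_i\big),$$
and
$$\delta(\gamma^1_i)=-2\sum_{i_2,\dots,i_d}x_{i\,i_2\cdots i_d}\,\gamma^2_{i_2}\cdots\gamma^d_{i_d}\in\F_1 .$$
The square of $\gamma^2_{i_2}\cdots\gamma^d_{i_d}$ is a sign depending only on $d$.
Thus $\abs{g'(0)}=2\abs{\langle a,x\rangle}$. Also $\sum_i\Vert\delta(\gamma^1_i)\Vert_2^2=4\norm{x}_2^2$.
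We use \eqref{eq-delta} for $m=1,\dots,k-1$, the unitary invariance of the $L_2$ norm and the Cauchy--Schwarz inequality to obtain
$$\big\Vert g^{(k)}\big\Vert_\infty\leq 2\norm{a}_2\norm{x}_2\,\big(2^d\norm{x}_{\J}\big)^{k-1}(k!)^{d/2}.$$
Insert these estimates in \eqref{eq-Kol}. As $2\cdot2^{d(k-1)}\leq 2^{dk}$ and $k!\leq k^k$, the result is
$$2\abs{\langle a,x\rangle}\leq\frac\pi2\,2^dk^{d/2}
\Big(e\kappa_p\Vert\widetilde W(a)\Vert_p\norm{x}_{\J}\Big)^{1-1/k}\Big(\norm a_2\norm x_2\Big)^{1/k}.$$
This proves the assertion for real $x$.
\end{proof}

\begin{rem}{\rm
For $\lambda=1$ the densities $\rho$ with $\sigma_i=u_t\gamma_i^1u_t^*$ are trial states of the kind used in \cite{HO}:
a gaussian state on an enlarged system, rotated by a unitary generated by a polynomial of degree $d$.
The Taylor series of $g$ is never summed.
The bound on the $k$-th derivative grows like $(k!)^{d/2}$, and this is the source of the logarithms in Theorem \ref{thm-K}.}
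\end{rem}

\subsection{Polynomials with antisymmetric coefficients}
We return to $W(a)$ by the decoupling argument of Junge/Lee (\cite{JL}), which is short in the tracial situation.
Let $a$ be antisymmetric and let $\eps_1,\dots,\eps_d$ be signs.
The substitution $\gamma_i\mapsto d^{-1/2}\sum_{j=1}^d\eps_j\gamma^j_i$ is induced by an isometry, and it sends $W(a)$ to
$$d^{-d/2}\sum_{j_1,\dots,j_d=1}^d\eps_{j_1}\cdots\eps_{j_d}\sum_{\und i}a_{\und i}\,\gamma^{j_1}_{i_1}\cdots\gamma^{j_d}_{i_d}.$$
Multiply by $\eps_1\cdots\eps_d$ and average over the signs.
Only the terms in which $(j_1,\dots,j_d)$ is a permutation survive.
By antisymmetry each of the corresponding inner sums equals $\widetilde W(a)$. Therefore
\begin{equation}\label{eq-dec}
\Vert\widetilde W(a)\Vert_p\leq\frac{d^{d/2}}{d!}\norm{W(a)}_p\qquad(1\leq p\leq\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-J}]
We may assume $a\neq0$. Theorem \ref{thm-main} with $k=2$ and $x=\bar a$ gives
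$$\norm a_2^2\lesssim_d\big(\kappa_p\Vert\widetilde W(a)\Vert_p\norm{a}_{\J}\big)^{1/2}\norm a_2 .$$
Divide by $\norm a_2$, square, and use \eqref{eq-dec} and \eqref{eq-W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-K}]
i) Let $\norm{x}_{\J}\leq1$ and $\norm x_2\leq R$. Take $p=\infty$ and $k=\lceil\log R\rceil+1$, so that $R^{1/k}\leq e$.
Since $\norm a_2\leq\Vert\widetilde W(a)\Vert$, Theorem \ref{thm-main} and \eqref{eq-dec} yield
\begin{equation}\label{eq-dual}
\abs{\langle a,x\rangle}\lesssim_d(\log R)^{d/2}\norm A.
\end{equation}
The dual norm of $x\mapsto\max(\norm x_{\J},R^{-1}\norm x_2)$ is
$$a\mapsto\inf\{\norm b_{\K}+R\norm c_2: a=b+c\}.$$
This proves the first statement. If $R=n$, then by \eqref{eq-rank} the condition $\norm x_2\leq R$ follows from $\norm x_{\J}\leq 1$.
In this case \eqref{eq-dual} is the second statement.

ii) For $m<2^d$ we take $B_l=C_l=0$. Otherwise put $m'=\lfloor m/2^{d-1}\rfloor$ and $\Lambda=(\log m)^{d/2}\norm A$.
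By i) with $R=m$ we can write
$$a=c+\sum_{\abs I\ \mathrm{odd}}b_I,\qquad \norm c_2\lesssim_d\Lambda/m,\qquad \sum_I\norm{(b_I)^I}_{S_1}\lesssim_d\Lambda .$$
Let $s_1\geq s_2\geq\cdots$ be the singular values of $(b_I)^I$. Then
$$\sum_{l>m'}s_l^2\leq s_{m'+1}\sum_l s_l\leq\frac1{m'}\norm{(b_I)^I}_{S_1}^2 .$$
Keep the first $m'$ terms of the singular value decomposition of each $(b_I)^I$.
Altogether these are at most $m$ tensors, and their sum differs from $a$ by $\lesssim_d\Lambda/\sqrt m$ in the norm $\norm{\cdot}_2$.
Up to a permutation of the factors, each of them has the form $y\otimes z$ with $y\in\T_{\abs I}$ and $z\in\T_{d-\abs I}$.
Its Wick product is $\pm W(y)\wedge W(z)$, and both degrees are odd. We conclude by \eqref{eq-W}.
\end{proof}

\begin{rem}{\rm
Theorem \ref{thm-K} ii) extends, after subtracting $\tau(A)$, to even polynomials $A=\sum_{l\leq d}A^{(l)}$ that are not homogeneous.
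Indeed, for $\abs t\leq1$ the substitution $\gamma_i\mapsto t\gamma^0_i+\sqrt{1-t^2}\,\gamma^1_i$,
followed by the conditional expectation onto the algebra of the $\gamma^0_i$, shows that $\Vert\sum_lt^lA^{(l)}\Vert\leq\norm A$.
Lagrange interpolation in $t$ gives $\Vert A^{(l)}\Vert\lesssim_d\norm A$ for each homogeneous part.}
\end{rem}

\section{Examples}\label{sec-ex}

\subsection{Products of odd polynomials}
Let $s\geq3$ be odd and let $S_1,\dots,S_M$ be disjoint sets of $s$ indices. Put
$$B_s=\frac1{\sqrt M}\sum_{l=1}^M\gamma_{S_l}.$$
The monomials $\gamma_{S_l}$ anticommute, and they are either all self-adjoint or all skew-adjoint. So $B_s$ is unitary.
We let $B_1$ be a single generator.

\begin{proof}[Proof of Theorem \ref{thm-no}]
Take $A=B_d$ if $d$ is odd. If $d$ is even take $A=B_1B_{d-1}$, with the two factors built on disjoint sets of generators.
In both cases $A$ is unitary and $A=M^{-1/2}\sum_l\pm\gamma_{S_l'}$,
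where $S_l\subseteq S'_l$ and the $S_l$ are disjoint sets with at least two elements.

Let $f_1,\dots,f_d\in\Real^n$ be orthonormal and let $P$ be the projection onto their span.
The coefficient of $\gamma(f_1)\cdots\gamma(f_d)$ in $\gamma_{S'_l}$ is the determinant of the matrix $(\langle f_j,e_i\rangle)_{j\leq d,\,i\in S'_l}$.
By Hadamard's inequality its modulus is at most
$$\prod_{i\in S_l'}\norm{Pe_i}\leq\sum_{i\in S_l}\norm{Pe_i}^2 .$$
Since $\sum_i\norm{Pe_i}^2=d$, every coefficient $\alpha$ of $A$, in every orthonormal basis, satisfies $\abs\alpha\leq d/\sqrt M$. Thus
$$1=\sum\abs\alpha^2\leq(d/\sqrt M)^{2-r}\sum\abs\alpha^r ,$$
and it remains to take $M$ large.
\end{proof}

\begin{rem}{\rm
For $s\geq 3$ we have $B_s=W(b_s)$, where $b_s$ is $M^{-1/2}$ times a sum of $M$ elementary tensors on disjoint sets of indices.
Every flattening of $b_s$ along a nontrivial cut has norm $M^{-1/2}$.
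The same upper bound holds for $\Alt b_s$.
Hence Theorem \ref{thm-J} has no analogue in odd degree $s\geq3$, even if all nontrivial cuts are allowed.

Now let $d\geq4$ be even and $s<d$ odd. The product $B_sB_{d-s}$, on disjoint sets of generators, is unitary.
A cut whose size is not $0$, $s$, $d-s$ or $d$ splits one of the two factors, however the positions are permuted.
So the corresponding flattening of the antisymmetric coefficient tensor has norm at most $M^{-1/2}$.
Therefore the cuts of sizes $s$ and $d-s$ cannot be omitted from $\norm\cdot_{\J}$, even if all other nontrivial cuts are added.

Finally, the estimate of $\norm{a}_{\K}$ in Theorem \ref{thm-K} cannot be reversed.
For $A=\sum_{l<l'}\gamma_{2l-1}\gamma_{2l}\gamma_{2l'-1}\gamma_{2l'}$ the norm is of order $n^2$,
while $\norm a_{\K}\leq\sqrt n\norm a_2\lesssim n^{3/2}$.}
\end{rem}

\subsection{Deterministic Hamiltonians}
The first application shows that Theorem \ref{thm-J} is sharp for $p=\infty$.
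For commuting variables the norm below would depend strongly on the signs.

\begin{cor}
Let $d\geq4$ be even and let $\mathcal E$ be a family of $d$-element subsets of $\{1,\dots,n\}$.
Suppose that any two of them have at most one common point, and that every point lies in exactly $\Delta\geq1$ of them.
Then for every choice of signs
$$\Big\Vert\sum_{S\in\mathcal E}\eps_S\gamma_S\Big\Vert\sim_d n\sqrt\Delta .$$
\end{cor}

\begin{proof}
Write the sum as $A=W(a)$ with $a$ antisymmetric. The nonzero entries of $a$ are $\pm1/d!$, and $\norm A_2^2=n\Delta/d$.
Two indices determine at most one set in $\mathcal E$.
Consequently, for $\abs I=1$ the rows of $a^I$ have disjoint supports, and each has norm at most $\sqrt\Delta$.
The case $\abs I=d-1$ follows by transposition.
For $3\leq\abs I\leq d-3$ the matrix $a^I$ is a direct sum of blocks of norm at most $1$, one for each set.
Thus $\norm a_{\J}\leq\sqrt\Delta$, and Theorem \ref{thm-J} gives the lower bound.

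For the upper bound write $A=d^{-1}\sum_i\gamma_iY_i$ with $Y_i=\sum_{S\ni i}\pm\gamma_{S\setminus\{i\}}$.
The sets $S\setminus\{i\}$ are disjoint and of odd size, so $\norm{Y_i}=\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-KT}]
Here $n=N^3$ and $d=4$. Let $x\in\T_4$ have the entry $1$ at all quadruples
$$\big((u,v,w),\,(u,v',w'),\,(u',v,w'),\,(u',v',w)\big)$$
and $0$ elsewhere. The difference $T_N-W(x)$ is even, has degree at most $2$, and is invariant under $O(N)^3$.
The invariant bilinear forms on $(\Real^N)^{\otimes3}$ are multiples of the inner product, so none is antisymmetric.
Hence the difference is a scalar, and $H_N=W(x)$. This element is self-adjoint, since $x$ is real and $d=4$.

Any three members of a quadruple determine the fourth, and a given member in a given position occurs in $N^3$ quadruples.
So for $\abs I=1$ the rows of $x^I$ are orthogonal and have norm $N^{3/2}$. It follows that
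$$\norm{\Alt x}_{\J}\leq\norm x_{\J}=N^{3/2}.$$

Consider next the $N^3(N-1)^3$ quadruples with $u\neq u'$, $v\neq v'$ and $w\neq w'$.
The underlying set of such a quadruple has four elements and comes from exactly four quadruples.
These differ by double transpositions, which are even permutations.
So the corresponding monomial has coefficient $\pm4$ in $W(x)$, and
$$\norm{H_N}_2^2\geq4N^3(N-1)^3\geq N^6/2 .$$
Theorem \ref{thm-J} now gives $\norm{H_N}\gtrsim N^{6}/N^{3/2}=N^{9/2}$.

Finally, the automorphism $\gamma_{uvw}\mapsto\gamma_{uwv}$ has the same effect on $W(x)$ as exchanging the third and fourth tensor factors of $x$.
It therefore sends $H_N$ to $-H_N$. The spectrum of $H_N$ is thus symmetric, and its minimum is $-\norm{H_N}$.
\end{proof}

\begin{rem}{\rm
The same computation and Theorem \ref{thm-J} give $\norm{H_N}_p\gtrsim\sqrt p\,N^3$ for $2\leq p\leq N^3$.
So the moments of the density of states grow at least at the gaussian rate, up to order $N^3$.}
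\end{rem}

\end{document}
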